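# Amiot's conjecture fails in every Calabi–Yau dimension d ≥ 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over any field of characteristic zero and for every $d\ge 3$, we construct a Hom-finite algebraic $d$-Calabi–Yau triangulated category with a $d$-cluster-tilting object that is not the cluster category of a graded quiver with potential. In fact, none of its dg enhancements has a right $d$-Calabi–Yau structure. This disproves the higher-dimensional form of Amiot's conjecture. The examples come from Keller's deformed Calabi–Yau completions, with a Hochschild parameter that is killed by Connes' operator but does not lift to negative cyclic homology.

## 1. Introduction

Let $k$ be a field of characteristic zero. All categories and functors are $k$-linear.

Let $\Gamma$ be a smooth connective dg algebra that is bimodule $(d+1)$-Calabi–Yau and has finite-dimensional $H^0\Gamma$. Amiot [A1] for $d=2$, and Guo [Gu] for all $d\geq2$, proved that the cluster category
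$$\mathcal T_\Gamma=\operatorname{per}\Gamma/D_{fd}(\Gamma)$$
is Hom-finite and $d$-Calabi–Yau. The image $T$ of $\Gamma$ has endomorphism algebra $H^0\Gamma$ and is $d$-cluster-tilting:
$$\operatorname{add}T=\{X:\operatorname{Hom}(T,\Sigma^iX)=0\text{ for }0<i<d\}.$$
The category is idempotent complete, since it is additively equivalent to their fundamental domain in $\operatorname{per}\Gamma$.

The basic examples of such $\Gamma$ are the Ginzburg dg algebras of graded quivers with potential and, more generally, Van den Bergh's deformed dg preprojective algebras [V]. The following is Amiot's conjecture for $d=2$ ([A2, Question 2.20], [KY, Conjecture 1.1]). For its generalisation to all $d$, see Keller–Liu [KL, §1.3].

**Conjecture (dimension $d$).** Let $k$ be algebraically closed. Every Hom-finite, idempotent complete, algebraic $d$-Calabi–Yau triangulated category with a $d$-cluster-tilting object is triangle equivalent to the cluster category of a $(d+1)$-dimensional deformed dg preprojective algebra.

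### Previous results

Keller–Reiten [KR] treated the acyclic case. Kalck–Yang [KY] realised every such category as $\operatorname{per}\Gamma/D_{fd}(\Gamma)$ for some dg algebra $\Gamma$, without obtaining a potential.

The strongest positive results assume a *right $d$-Calabi–Yau structure* on a dg enhancement $\mathcal C$. This is a functional $\tau:HC_{-d}(\mathcal C)\to k$ for which the pairings $(f,g)\mapsto\tau[fg]$ on cohomology are perfect. Keller–Liu [KL, Theorem B] proved that the cluster category of a deformed dg preprojective algebra always has such an enhancement. They proved the converse under a pseudo-compactness hypothesis, which Tomonaga [T] has since removed. So the conjecture is equivalent to the existence of a right Calabi–Yau structure on *some* enhancement.

The known negative results do not decide this question.

- Ladkani's non-Jacobian examples [La] are in positive characteristic.
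- Davison's Calabi–Yau algebras without potential [D] are infinite-dimensional.
- Jasso–Muro [JM] give, in characteristic two, a particular triangulated Calabi–Yau structure that does not lift to a bimodule one. Other structures on the same category do lift.

### New results

**Theorem A.** *For every $d\ge3$ there is a smooth connective bimodule $(d+1)$-Calabi–Yau dg algebra $\Gamma$, with $H^0\Gamma$ finite-dimensional, commutative and local, such that no dg enhancement of $\mathcal T_\Gamma$ has a right $d$-Calabi–Yau structure. Hence the conjecture is false in every dimension $d\ge3$.*

We also separate the two standard Calabi–Yau properties of smooth dg algebras. A class in $HH_n(\Gamma)$ is *nondegenerate* if the corresponding map $\Sigma^n\operatorname{RHom}_{\Gamma^e}(\Gamma,\Gamma^e)\to\Gamma$ is invertible. The algebra is *bimodule $n$-Calabi–Yau* if such a class exists. A *left $n$-Calabi–Yau structure* is a lift of such a class to $HC_n^-(\Gamma)$.

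**Theorem B.** *For every $n\ge3$ there is a connective dg algebra, free on finitely many generators, that is bimodule $n$-Calabi–Yau but has no left $n$-Calabi–Yau structure.*

The original case $d=2$ of the conjecture is not settled here. For $n=3$ our construction does not make $H^0\Gamma$ finite-dimensional.

### Method

Keller [K1] attached a deformed Calabi–Yau completion $\Pi_n(A,c)$ to every class $c\in HH_{n-2}(A)$. Yeung [Y] showed that it need not be Calabi–Yau, but that it has a left Calabi–Yau structure when $c$ lifts to negative cyclic homology; see also [K2]. In §3 we show that the weaker condition $Bc=0$ already gives the bimodule Calabi–Yau property.

In §4 we construct a Hochschild class on a finite-dimensional algebra that is closed to high order but not exact. This is a high-order version of the failure of the Poincaré lemma found by Reiffen [R], and of the almost closed forms of Pandharipande–Thomas [PT]. In §5 we realise this class as the image of a nondegenerate class on a deformed completion. In §6 we show that the resulting obstruction depends only on the triangulated category.

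## 2. Conventions

We write $X_i=X^{-i}$. Degrees are homological in §§3–5 and cohomological in §6. *Connective* means concentrated in homological degrees $\ge0$. A dg algebra is *free* if its underlying graded algebra is free.

We write $(C(A),b,B)$ for the normalised Hochschild mixed complex, where $b$ includes the internal differential $\partial$. Connes' exact sequence is
$$HC_{n-1}\xrightarrow{B}HH_n\xrightarrow{I}HC_n\xrightarrow{S}HC_{n-2}.$$

For an augmented dg algebra $A$, let
$$\varepsilon:HH_n(A)\to HH_n(A,k)=\operatorname{Tor}_n^A(k,k)$$
be the natural map. Its target has dual $\operatorname{Ext}_A^n(k,k)$, and we put $\langle\psi,\eta\rangle=\psi(\varepsilon\eta)$. For an augmented morphism $\rho$ we have $\langle\rho^*\psi,\eta\rangle=\langle\psi,\rho_*\eta\rangle$.

We use the following standard facts.

- **(F1)** If a dg algebra has an additional weight grading, then $S$ vanishes on its cyclic homology in every nonzero weight. Periodic cyclic homology is invariant under nilpotent extensions [Go].
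- **(F2)** For a connective free dg algebra $A$, projection to $A/(k+[A,A])$ computes reduced cyclic homology ([FT]; [Lo, §3.1]).
- **(F3)** Let $\mathcal R$ be a connective dg algebra that is free as a graded-commutative algebra. Then $a_0\otimes\dots\otimes a_l\mapsto\pm\frac1{l!}a_0\,\mathrm da_1\cdots\mathrm da_l$ is a quasi-isomorphism of mixed complexes $(C(\mathcal R),b,B)\to(\Omega_{\mathcal R},\partial,\mathrm d)$ ([BV]; [Lo, §5.4]).
- **(F4)** Cyclic homology of dg categories is Morita invariant [K3]. In characteristic zero it is computed by Connes' complex $C^\lambda$.

## 3. Completions with a closed parameter

Let $A=T(V)$ be a connective free dg algebra with $\dim V<\infty$. It has the finite semi-free bimodule resolution
$$\mathsf P_A=\operatorname{cone}(A\otimes V\otimes A\to A\otimes A)$$
of [K1, §3.6]. Put $\theta=\Sigma^{n-1}\operatorname{Hom}_{A^e}(\mathsf P_A,A^e)$. For dg bimodules $X$ there is a natural isomorphism
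$$HH_{n-1}(A,X)\cong\operatorname{Hom}_{D(A^e)}(\theta,X).\tag{1}$$
Let $\omega_0\in C_{n-1}(A,\theta)$ be a cycle corresponding to $\mathrm{id}_\theta$. Keller's theorem says that $B\omega_0$ is nondegenerate for the undeformed completion $\Pi=T_A(\theta)$ [K2, Theorem 1.1 and its proof].

Let $\delta:\theta\to A$ be a closed bimodule map of degree $-1$, and put $c=\delta_*\omega_0\in C_{n-2}(A)$. The deformed completion is
$$\Gamma=\Pi_n(A,c)=(T_A(\theta),\ \partial+\delta).$$
Regarded as a chain of $C(\Gamma)$, the element $\omega_0$ satisfies $b\omega_0=c$.

**Proposition 1.** *Suppose $Bc=bh$ with $h\in C_n(A)$. Then $\eta_\Gamma=B\omega_0+h$ is a nondegenerate Hochschild cycle of $\Gamma$.*

*Proof.* We have $b\eta_\Gamma=-Bc+bh=0$.

The algebra $\Gamma$ is obtained from $A$ by successively adjoining the finitely many basis elements of $\theta$. So $\mathsf P_\Gamma$ is a finite semi-free resolution and $\Gamma$ is smooth. Give $A$ weight $0$ and $\theta$ weight $1$. Then $\partial$ preserves weight and $\delta$ lowers it by one.

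The standard projection from the bar resolution to $\mathsf P_\Gamma$ preserves weight and depends only on the underlying graded algebra. Through it, $\eta_\Gamma$ defines a closed map
$$\Sigma^n\operatorname{Hom}_{\Gamma^e}(\mathsf P_\Gamma,\Gamma^e)\longrightarrow\Gamma .$$
This map has a component of weight $1$ coming from $B\omega_0$ and a component of weight $0$ coming from $h$.

Filter both sides increasingly by weight, shifting the filtration on the source by one. The associated graded map is the one defined by $B\omega_0$ for $\Pi$, so it is a quasi-isomorphism. The filtrations are exhaustive and bounded below. Hence the map itself is a quasi-isomorphism. ∎

## 4. A Hochschild class without a potential

**Proposition 2.** *For every $n\ge3$ there are a finite-dimensional commutative local algebra $R$ with residue field $k$, and classes $\eta\in HH_n(R)$ and $\psi\in\operatorname{Ext}_R^n(k,k)$, such that:*

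- *(a) $\langle\psi,\eta\rangle\ne0$;*
- *(b) $\langle\psi,By\rangle=0$ for all $y\in HC_{n-1}(R)$;*
- *(c) $I\eta\in S^{n-1}HC_{3n-2}(R)$.*

The proof occupies this section. Put
$$j=n-2,\qquad m=n+1,\qquad r=n+2.$$
Let $O=k[u_1,v_1,\dots,u_r,v_r]$, and let $\mathfrak m$ be the ideal generated by the variables. For $1\le i\le r$ put
$$x_i=u_iv_i,\qquad y_0=x_1\cdots x_r,\qquad y_i=x_i^{r+1},\qquad f_i=y_i-y_0,$$
and let $K=(f_1,\dots,f_r)\subset O$.

The algebra $k[x_1,\dots,x_r]/(f_1,\dots,f_r)$ is finite-dimensional, because each $x_i^{r+1}$ is congruent to a monomial of smaller degree. Since $O$ is flat over $k[x_1,\dots,x_r]$, the Koszul complex of the $f_i$ resolves $O/K$. Moreover $\operatorname{gr}_KO$ is the polynomial ring over $O/K$ on the classes of the $f_i$.

### 4.1. A functional on forms

Let $\mathcal M_s\subset O$ be the set of monomials $y^{\mathbf a}=y_0^{a_0}\cdots y_r^{a_r}$ with $\sum a_i=s$. For $s\le m$ and $0\le i\le r$,
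$$y_i\text{ divides }y^{\mathbf a}\text{ in }O\iff a_i\ge1.\tag{2}$$
Indeed, the exponent of $x_l$ in $y^{\mathbf a}$ is $a_0+(r+1)a_l$. For $i\ge1$, use $a_0<r+1$. For $i=0$, use that some $a_l$ with $l\geq1$ vanishes, since $m<r$.

Cancelling factors one at a time, we see from (2) that no element of $\mathcal M_m$ properly divides another.

Let $\operatorname{tr}:O\to k$ send a polynomial to the sum of its coefficients at the monomials in $\mathcal M_m$. By (2), a monomial $\mu$ satisfies $\mu y_i\in\mathcal M_m$ if and only if $\mu\in\mathcal M_{m-1}$. This condition does not depend on $i$, so $\operatorname{tr}(K)=0$.

The vector fields $\xi_i=u_i\partial_{u_i}-v_i\partial_{v_i}$ commute. They act diagonally on monomials and kill those in $\mathcal M_m$, so $\operatorname{tr}\circ\,\xi_i=0$. Define
$$\phi:\Omega_O^j\to k,\qquad\phi(\beta)=\operatorname{tr}\big(\beta(\xi_1,\dots,\xi_j)\big).$$
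Then $\phi(K\Omega_O^j)=0$, and Cartan's formula for $\mathrm d$ gives
$$\phi(\mathrm d\Omega_O^{j-1})=0.\tag{3}$$

### 4.2. A form that is closed to high order

Put $z_i=f_i/y_0$. Then $\prod_i(1+z_i)=y_0$. The $z_i$ are algebraically independent, since $x_i^{r+1}=(1+z_i)y_0$ lies in $k[z]$. The derivations $D_i=x_i\partial_{x_i}$ satisfy
$$D_iy_0=y_0,\qquad D_iz_l=\big((r+1)\delta_{il}-1\big)(1+z_l).$$
So they preserve $k[z]$ and do not raise the degree in $z$.

Let $p(z)$ be the Taylor polynomial of degree $\le m-1$ of $\prod_i(1+z_i)^{-m}$ at $z=0$, and put
$$G=y_0^m\,p(z).$$
This is $y_0$ times a homogeneous polynomial of degree $m-1$ in $y_0,\dots,y_r$. Also $G\equiv y_0^m\pmod K$, so $\operatorname{tr}G=1$.

In $k[z]$ we have $G\equiv1\pmod{(z)^m}$, and hence $D_iG\in(z)^{m-1}$. On the other hand $D_iG=y_0^mp_i(z)$, where $p_i=mp+D_ip$ has degree $\le m-1$. Since $y_0\equiv1\pmod{(z)}$, the polynomial $p_i$ is homogeneous of degree $m-1$. Therefore
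$$D_iG=y_0\,p_i(f_1,\dots,f_r)\in y_0K^{m-1}.$$

Define $g=G/(u_1\cdots u_j)\in\mathfrak m$ and
$$\alpha=G\,\frac{\mathrm du_1}{u_1}\cdots\frac{\mathrm du_j}{u_j}=g\,\mathrm du_1\cdots\mathrm du_j.$$
We have $\mathrm dG=\sum_iD_iG\,(\mathrm du_i/u_i+\mathrm dv_i/v_i)$, and $y_0=\prod_i u_iv_i$ clears all logarithmic poles. Thus
$$\mathrm d\alpha\in K^{m-1}\Omega_O^{j+1},\qquad\phi(\alpha)=\operatorname{tr}G=1.\tag{4}$$

### 4.3. The algebra $R$

Let
$$\mathfrak a=\{f\in O:\phi(f\,\mathfrak m\,\Omega_O^j)=0\},\qquad R=O/\mathfrak a.$$
The ideal $\mathfrak a$ contains $K$ and a power of $\mathfrak m$. It is proper because $\alpha\in\mathfrak m\Omega_O^j$ and $\phi(\alpha)=1$. So $R$ is finite-dimensional and local, with residue field $k$.

We claim that $g\in\mathfrak a$. For $\beta\in\mathfrak m\Omega_O^j$, the polynomial $g\,\beta(\xi_1,\dots,\xi_j)$ is a linear combination of monomials $\mu\sigma$ with
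$$\mu\in\mathcal M_m,\qquad\sigma=\nu\prod_{i\le j}\frac{w_i}{u_i},\qquad w_i\in\{u_i,v_i\},$$
where $\nu\ne1$ is a monomial. The Laurent monomial $\sigma$ has positive total degree and nonnegative exponents in all the $v_i$.

If $\mu\sigma\in\mathcal M_m$, then $\sigma$ is a Laurent monomial in the $x_i$, hence an ordinary nonconstant monomial. Then $\mu$ properly divides an element of $\mathcal M_m$, which is impossible. So $\phi(g\beta)=0$, proving the claim.

### 4.4. The class $\eta$

Let $\mathcal K=O[\zeta_1,\dots,\zeta_r]$ be the Koszul algebra, with $|\zeta_i|=1$ and $\partial\zeta_i=f_i$. Extend it to a free graded-commutative resolution $\mathcal R=O\otimes\operatorname{Sym}(W)$ of $R$, with $W$ in degrees $\ge1$.

Write $\Omega_q^l$ for the $l$-forms on $\mathcal R$ of internal degree $q$. They have total degree $l+q$, and $\partial$ and $\mathrm d$ are anticommuting odd derivations.

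By (F3), a cyclic chain of degree $N$ is a sequence $(c_N,c_{N-2},\dots)$ of forms of the indicated total degrees. Its boundary is $(\partial c_N+\mathrm dc_{N-2},\ \partial c_{N-2}+\mathrm dc_{N-4},\dots)$. The map $S$ deletes the first entry, $I(c)=(c,0,\dots)$, and $B$ sends a cycle to $\mathrm dc_N$.

Let $\mathcal J=(f_i,\zeta_i)$ be the kernel of the quasi-isomorphism $\mathcal K\to O/K$. It is acyclic. For $s\ge1$, the complex $\mathcal J^s/\mathcal J^{s+1}$ is the weight $s$ part of the Koszul complex of the variables of the polynomial ring $\operatorname{gr}_KO$, so it is acyclic too. Hence every $\mathcal J^s$ with $s\ge1$ is acyclic. Since $\Omega_{\mathcal K}^l$ is semi-free over $\mathcal K$, the complex $(\mathcal J^s\Omega_{\mathcal K}^l,\partial)$ is also acyclic.

We have $\mathrm d(\mathcal J^s\Omega_{\mathcal K}^l)\subset\mathcal J^{s-1}\Omega_{\mathcal K}^{l+1}$. Starting from $\alpha_0=\alpha$ and (4), we can therefore choose successively
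$$\alpha_i\in\mathcal J^{m-i}\Omega_{\mathcal K}^{j+i}\text{ of internal degree }i,\qquad\partial\alpha_i=-\mathrm d\alpha_{i-1}\qquad(1\le i\le m-1).$$
At each step $\mathrm d\alpha_{i-1}$ is a $\partial$-cycle, because $\partial\mathrm d=-\mathrm d\partial$ and $\mathrm d^2=0$. Thus $\gamma=(\alpha_{m-1},\dots,\alpha_0,0,\dots)$ is a cyclic cycle of degree $j+2(m-1)=3n-2$, and
$$S^{n-1}\gamma=(\alpha_1,\alpha_0,0,\dots).$$

Since $g\in\mathfrak a$, there is $\kappa_0\in\Omega_1^j$ with $\partial\kappa_0=\alpha$. Put
$$\eta=\alpha_1-\mathrm d\kappa_0\in\Omega_1^{j+1}.$$
Subtracting the boundary of $(0,\kappa_0,0,\dots)$ from $S^{n-1}\gamma$ gives $(\eta,0,\dots)$. So $\eta$ is a Hochschild cycle of degree $n$, and (c) holds.

### 4.5. The class $\psi$

We have $\Omega_1^{j+1}=(\mathrm dW_1\otimes\Omega_O^j)\oplus(W_1\otimes\Omega_O^{j+1})$. Define a functional $\lambda$ on $\Omega_{\mathcal R}$, zero in all other bidegrees, by
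$$\lambda(\mathrm dw\cdot\beta)=\phi(\partial w\cdot\beta),\qquad\lambda(w\beta')=0\qquad(w\in W_1).$$
Then
$$\lambda(\mathrm d\kappa)=\phi(\partial\kappa)\qquad\text{for all }\kappa\in\Omega_1^j.\tag{5}$$
For $\kappa=w\beta$ this is the definition. For $\kappa=\mathrm dw\cdot\beta$ the two sides are $\phi(\partial w\cdot\mathrm d\beta)$ and $-\phi(\mathrm d(\partial w)\cdot\beta)$, and they agree by (3).

Let $\mathfrak n=(\mathfrak m,W)$ be the augmentation ideal of $\mathcal R$. Since $\partial W_1\subset\mathfrak a$, the definition of $\mathfrak a$ shows that $\lambda$ vanishes on the $\partial$-subcomplex $\mathfrak n\Omega_{\mathcal R}$.

Modulo this subcomplex, every element of $\Omega_2^{j+1}$ is a linear combination of products of differentials of generators. It therefore has the form $\mathrm d\kappa'$. By (5),
$$\lambda(\partial\mathrm d\kappa')=-\lambda(\mathrm d\partial\kappa')=-\phi(\partial^2\kappa')=0.$$
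So $\lambda\partial=0$. Through (F3), $\lambda$ gives a cocycle on $C(\mathcal R)$ that factors through $C(\mathcal R,k)$. Let $\psi\in\operatorname{Ext}_R^n(k,k)$ be its class.

As $\alpha_1\in\mathfrak n\Omega_{\mathcal R}$, equations (4) and (5) give $\langle\psi,\eta\rangle=-\phi(\alpha)=-1$. This is (a).

Finally, let $(c_{n-1},c_{n-3},\dots)$ be a cyclic cycle. Let $\kappa$ be the component of $c_{n-1}$ in $\Omega_1^j$, and let $\beta$ be the component of $c_{n-3}$ in $\Omega_0^{j-1}$. Then $\partial\kappa=-\mathrm d\beta$, so
$$\lambda(\mathrm dc_{n-1})=\phi(\partial\kappa)=-\phi(\mathrm d\beta)=0.$$
This is (b), and Proposition 2 is proved. ∎

## 5. Realisation by a deformed completion

The next lemma adapts Goodwillie's nilpotence argument [Go].

**Lemma 3.** *Let $A$ be a connective free dg algebra and $R=H_0A\neq0$. Every class in $S^{n-1}HC_{3n-2}(R)$ lifts to $HC_n(A)$.*

*Proof.* Let $J=\ker(A\to R)$, so that $H_0J=0$. Free algebras are hereditary, so $J$ is projective as a graded right $A$-module. Hence $J^s=J\otimes_AJ^{s-1}$. All these complexes are connective, so the bar spectral sequence shows that this tensor product is the derived one. By induction,
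$$H_i(J^s)=0\qquad\text{for }i<s.$$

Call a filtered complex $X=F^0X\supset F^1X\supset\cdots$ *good* if $H_i(F^sX)=0$ for $i<s$. A tensor product of good complexes is good. Indeed, $F^s(X\otimes Y)$ has a finite filtration with subquotients $F^sX\otimes Y$ and $\operatorname{gr}^aX\otimes F^{s-a}Y$ for $0\le a<s$.

It follows that the $J$-adic filtration $F^s$ of the mixed complex $C(A)$ is good. In particular $HC_{n-1}(F^n)=0$.

The quotient $F^s/F^{s+1}$ is the weight $s$ part of $C(\operatorname{gr}_JA)$. By (F1), for $s\ge1$ the operator $S$ sends $HC_i(F^s)$ into the image of $HC_{i-2}(F^{s+1})$. Applying this $n-1$ times shows that
$$S^{n-1}:HC_{3n-3}(F^1)\to HC_{n-1}(F^1)$$
is zero. Since $C(A)/F^1=C(R)$ and the connecting map commutes with $S$, the lemma follows. ∎

**Proposition 4.** *Let $R$ be a finite-dimensional augmented algebra and $n\ge3$. Let $\eta\in HH_n(R)$ satisfy $I\eta\in S^{n-1}HC_{3n-2}(R)$. Then there are a connective deformed completion $\Gamma=\Pi_n(A,c)$, a dg algebra map $\rho:\Gamma\to R$ and a nondegenerate class $\eta_\Gamma$ with $\rho_*\eta_\Gamma=\eta$. If $n\ge4$, then $H_0\rho$ is an isomorphism.*

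*Proof.* Let $\widetilde R=T(V)\to R$ be the cobar-bar resolution. It is connective and free, with finitely many generators in each degree. Put
$$e=\max(1,n-3),\qquad A=T(V_{\le e}).$$
Then $H_0A=R$. Consider the mixed complex $M=C(\widetilde R)/C(A)$ and the $A$-bimodule $N=\widetilde R/A$. The complex $C(A,N)=C(A,\widetilde R)/C(A)$ is a subcomplex of $(M,b)$.

*Step 1: the map $HH_{n-1}(A,N)\to HC_{n-1}(M)$ is surjective.* Call the generators of degree $>e$ *new*. The bimodule $N$ is semi-free, with basis the words that begin and end with a new generator. By this and (F2), the map in question is induced by
$$N/[A,N]\longrightarrow\widetilde R/(A+[\widetilde R,\widetilde R]).$$
A word with two new letters has degree at least $2e+2\ge n$. On words with exactly one new letter the map is bijective, since in either quotient that letter can be rotated to the front in a unique way. So the map is bijective in degrees $\le n-1$, and hence surjective on $H_{n-1}$.

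*Step 2: construction of $\Gamma$.* By Lemma 3, $I\eta$ maps to zero in $HC_n(M)$. By Connes' sequence and Step 1, the image of $\eta$ in $HH_n(M)$ is $B\omega$ for some $\omega\in HH_{n-1}(A,N)$.

By (1), $\omega$ is represented by a closed bimodule map $\theta\to N$. Lift it to a map of graded bimodules $\widetilde\rho:\theta\to\widetilde R$. Then
$$\delta=\partial\widetilde\rho-\widetilde\rho\,\partial$$
is a closed map $\theta\to A$ of degree $-1$. Let $\Gamma$ be the associated deformed completion, with $c=\delta_*\omega_0$. By the definition of $\delta$, the inclusion of $A$ and the map $\widetilde\rho$ extend to a dg algebra map $\widetilde\rho:\Gamma\to\widetilde R$. Let $\rho$ be its composite with $\widetilde R\to R$.

*Step 3: the class $\eta_\Gamma$.* By naturality of (1), the chain $\widetilde\rho_*\omega_0$ represents $\omega$ in $C(A,N)$. So $\eta$ is represented in $C(\widetilde R)$ by a cycle
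$$B\widetilde\rho_*\omega_0+h,\qquad h\in C_n(A).$$
The cycle condition says $bh=Bc$. By Proposition 1, $\eta_\Gamma=B\omega_0+h$ is nondegenerate, and it maps to $\eta$.

*Step 4: degrees.* The basis of $\mathsf P_A$ lies in degrees $0,\dots,e+1$, so that of $\theta$ lies in degrees $n-2-e,\dots,n-1$. These are $\ge0$, so $\Gamma$ is connective.

If $n\ge4$ they are $\ge1$, so $H_0A\to H_0\Gamma$ is surjective. Its composite with $H_0\rho$ is an isomorphism. Hence $H_0\rho$ is an isomorphism. ∎

**Proof of Theorem B.** Apply Proposition 4 to the data $(R,\eta,\psi)$ of Proposition 2, and augment $\Gamma$ through $\rho$.

Any nondegenerate $\eta'\in HH_n(\Gamma)$ gives an isomorphism $k=HH^0(\Gamma,k)\to HH_n(\Gamma,k)$ that sends $1$ to $\varepsilon\eta'$. So $\varepsilon\eta'$ is a nonzero multiple of $\varepsilon\eta_\Gamma$. By (a), $\langle\psi,\rho_*\eta'\rangle\ne0$.

Suppose that $\eta'$ lifts to $HC_n^-(\Gamma)$. Then $\rho_*\eta'$ lifts to $HC_n^-(R)$. The reduced periodic cyclic homology of $R$ vanishes by (F1), and $HC_n^-(k)=0$. So $B:HC_{n-1}(R)\to HC_n^-(R)$ is surjective. Thus $\rho_*\eta'\in B\,HC_{n-1}(R)$, contradicting (b). ∎

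## 6. The obstruction is triangulated

A triangulated category can have several enhancements, so Theorem A needs a further argument. Degrees are now cohomological. Let $R$ be a finite-dimensional local algebra with radical $\mathfrak r$ and residue field $k$.

We first translate condition (b) by Koszul duality.

**Lemma 5.** *If $\psi\in\operatorname{Ext}_R^n(k,k)$, with $n\geq1$, satisfies (b), then its class in $HC_{-n}(\operatorname{REnd}_R(k))$ is zero.*

*Proof.* A model for $\operatorname{REnd}_R(k)$ is the dual $E=T(\Sigma^{-1}\mathfrak r^*)$ of the bar complex $(\bigoplus_l\mathfrak r^{\otimes l},b')$. Let $E_+$ be its augmentation ideal. Then $E_+/[E_+,E_+]$ is dual to the subcomplex of the bar complex formed by the signed cyclic invariants of positive length.

The cyclic norm identifies Connes' complex $C^\lambda_{\bullet-1}(\mathfrak r)$ with this subcomplex. By the formula for $B$, the resulting map $HC_{n-1}(\mathfrak r)\to\operatorname{Tor}_n^R(k,k)$ is $\varepsilon B$. So (b) says that $\psi$ becomes a coboundary in $E_+/[E_+,E_+]$.

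It remains to check that $C^\lambda(E_+)\to E_+/[E_+,E_+]$ is a quasi-isomorphism, although $E$ is not connective. Choose a basis of $\mathfrak r$ adapted to the powers of $\mathfrak r$, and give the dual basis the corresponding positive weights. The differential of $E$ does not increase weight. So both complexes are unions of the finite-dimensional subcomplexes of bounded weight.

On each of these subcomplexes, the map is a quasi-isomorphism when the internal differential is ignored, by the computation for tensor algebras [Lo, §3.1]. A finite spectral sequence gives the claim. ∎

Let $d\ge2$ and $n=d+1$. Let $\mathcal T$ be a Hom-finite, idempotent complete triangulated category with a $d$-cluster-tilting object $T$ such that $\operatorname{End}(T)=R$. For a dg enhancement $\mathcal C$ of $\mathcal T$, put
$$\mathcal E=\mathcal C(T,T),\qquad\Delta=\tau^{\le0}\mathcal E,\qquad\pi:\Delta\to H^0\Delta=R.$$
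The next proof uses the Auslander–Reiten $(d+2)$-angle of Iyama–Yoshino [IY].

**Lemma 6.**

1. *The $\Delta$-module $k$ is an iterated extension of objects of $\operatorname{add}\Sigma^i\Delta$ with $0\le i\le n$. Moreover $k\otimes^L_\Delta\mathcal E=0$.*
2. *The kernel of $\pi^*:\operatorname{Ext}_R^n(k,k)\to\operatorname{Ext}_\Delta^n(k,k)$ depends only on $(\mathcal T,T)$, and not on $\mathcal C$.*

*Proof.* Put $Y_0=T_0=T$. In $\mathcal T$ choose triangles
$$Y_i\to T_i\xrightarrow{g_i}Y_{i-1}\to\Sigma Y_i,\qquad T_i\in\operatorname{add}T\quad(i\geq 1),$$
such that $\mathcal T(T,g_1)$ has image $\mathfrak r$ and $\mathcal T(T,g_i)$ is surjective for $i\ge2$. Induction gives $\mathcal T(T,\Sigma^lY_i)=0$ for $0<l<i\le d$. So $Y_d\in\operatorname{add}T$, and we take $T_n=Y_d$ and $Y_n=0$.

The composites $T_{i+1}\to Y_i\to T_i$ give a complex of projective $R$-modules
$$Z=(Z_n\to\dots\to Z_0),\qquad Z_i=\mathcal T(T,T_i),$$
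with $H^0Z=k$. It was constructed without using an enhancement.

Now fix $\mathcal C$. Put $L_i=\tau^{\le0}\mathcal C(T,T_i)\in\operatorname{add}\Delta$, and $M_i=\tau^{\le0}\mathcal C(T,Y_i)$ for $i\ge1$. Put $M_0=\ker(\Delta\to k)$ and $M_{-1}=k$.

For $i\geq1$, the map $g_i$ induces a map $L_i\to M_{i-1}$ that is surjective on $H^0$. Its fibre therefore lies in $D^{\le0}(\Delta)$, and the five lemma identifies this fibre with $M_i$. We obtain triangles
$$M_i\to L_i\to M_{i-1}\to\Sigma M_i\qquad(0\le i\le n),\qquad M_n=0.\tag{6}$$
For $i\ge1$ they map to the images of the chosen triangles under $\mathcal C(T,-)$.

The triangles (6) give the first assertion of part 1. By descending induction, the maps $M_i\otimes^L_\Delta\mathcal E\to\mathcal C(T,Y_i)$ are invertible for $i=n,\dots,0$. The case $i=0$ says that $k\otimes^L_\Delta\mathcal E=0$.

For part 2, apply $-\otimes^L_\Delta R$ to (6). We have $L_i\otimes^L_\Delta R=Z_i$. We claim that
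$$M_{i-1}\otimes^L_\Delta R\cong(Z_n\to\dots\to Z_i),$$
with $Z_i$ in degree $0$, compatibly with the maps from $Z_i$. This follows by descending induction. Indeed, a morphism from $(Z_n\to\dots\to Z_{i+1})$ to the module $Z_i$ is determined by its restriction to $Z_{i+1}$, and here that restriction is the differential of $Z$.

Thus $k\otimes^L_\Delta R\cong Z$. The counit $Z\to k$ is nonzero, so up to a nonzero scalar it is the projection onto $H^0Z$. By adjunction, $\pi^*\psi=0$ if and only if the composite $Z\to k\xrightarrow{\psi}\Sigma^nk$ vanishes in $D(R)$. This condition does not involve $\mathcal C$. ∎

The chain computation in the next proof is a special case of Keller–Liu's description of the connecting morphism of a dg quotient [KL]. We give it directly.

**Lemma 7.** *Suppose that $\psi\in\operatorname{Ext}_R^n(k,k)$ satisfies (b) and that $\pi^*\psi\ne0$. Then $\mathcal C$ has no right $d$-Calabi–Yau structure.*

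*Proof.* Let $P$ be a cofibrant resolution of $k$ over $\Delta$, and let $\iota:\Delta\to P$ lift the augmentation. By Lemma 6, $P$ is perfect and $\operatorname{Hom}(k,\Sigma^{n+1}M_0)=0$. Hence $\pi^*\psi=[\iota f]$ for a closed map $f:P\to\Delta$ of degree $n$. We have $[f]\ne0$. Also $f\iota=0$, because $\Delta^n=0$.

By Lemma 6, $P'=P\otimes_\Delta\mathcal E$ has a contracting homotopy $h$. We keep the names $f$ and $\iota$ for the induced maps of $\mathcal E$-modules, and set
$$s=fh\iota\in\mathcal E^d.$$
This element is closed, since $f\iota=0$.

*Claim 1: the class of $s$ in $H^d\mathcal E$ is nonzero and is killed by $\mathfrak r$.*

The $\Delta$-linear map $fh|_P:P\to\mathcal E$ has differential $\pm f$. It therefore defines a morphism $k\to\Sigma^d(\mathcal E/\Delta)$ in $D(\Delta)$. This morphism is nonzero, since the connecting map sends it to $\pm[f]$.

As $T$ is $d$-cluster-tilting, $\mathcal E/\Delta$ has no cohomology in degrees $<d$. So
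$$\operatorname{Hom}_{D(\Delta)}\big(k,\Sigma^d(\mathcal E/\Delta)\big)=\operatorname{Hom}_R(k,H^d\mathcal E).$$
Our morphism corresponds to $1\mapsto[s]$. This proves Claim 1.

*Claim 2: the class of $s$ in $HC_{-d}(\mathcal E)$ is zero.*

Let $\mathcal A$ be the full dg category of $\Delta$-modules on the objects $\Delta$ and $P$. Let $\mathcal A'$ be the full dg category of $\mathcal E$-modules on $\mathcal E$ and $P'$. Since $\Delta$ is connective, (F4) gives
$$HC_{-d}(\mathcal A)=HC_{-d}(\Delta)=0,\qquad HC_{-d}(\mathcal A')=HC_{-d}(\mathcal E).$$

The chain $\iota\otimes f\in C^\lambda_{-d}(\mathcal A)$ has boundary $\pm\iota f$. By Lemma 5 and restriction along $\pi$, this is also the boundary of a chain $y\in C^\lambda(\operatorname{End}P)$. So $\iota\otimes f-y$ is a cycle, and hence a boundary.

Applying $-\otimes_\Delta\mathcal E$, we find that $\iota\otimes f$ is a boundary in the quotient complex
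$$C^\lambda(\mathcal A')/C^\lambda(\operatorname{End}P').$$
The boundary of $h\iota\otimes f$ is $\pm\iota\otimes f\pm fh\iota\pm h\iota f$, and the last term lies in $\operatorname{End}P'$. So $s$ is a boundary in the quotient complex. The subcomplex $C^\lambda(\operatorname{End}P')$ is acyclic because $\operatorname{End}P'$ is. This proves Claim 2.

Now let $\tau$ be any functional on $HC_{-d}(\mathcal C)$. For $a\in R$, the class $[s]a$ is a scalar multiple of $[s]$ by Claim 1. So $\tau[sa]=0$ by Claim 2. As $[s]\ne0$, the pairing $H^d\mathcal E\times R\to k$ defined by $\tau$ is degenerate. ∎

**Proof of Theorem A.** Let $d\ge3$ and $n=d+1$. Take $(R,\eta,\psi)$ from Proposition 2 and $(\Gamma,\rho,\eta_\Gamma)$ from Proposition 4. Then $\Gamma$ is smooth, connective and bimodule $n$-Calabi–Yau, and $\rho$ identifies $H^0\Gamma$ with $R$. By Guo's theorem, $\mathcal T=\mathcal T_\Gamma$ satisfies all the categorical hypotheses of the conjecture, with $\operatorname{End}(T)=R$.

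For the canonical enhancement, the quotient functor gives a dg algebra map $\Gamma\to\Delta$ whose composite with $\pi$ is $\rho$. Since
$$\langle\rho^*\psi,\eta_\Gamma\rangle=\langle\psi,\eta\rangle\ne0,$$
we have $\pi^*\psi\ne0$ for this enhancement. By Lemma 6, the same holds for every enhancement of $\mathcal T$. By Lemma 7, none of them has a right $d$-Calabi–Yau structure.

The cluster category of a $(d+1)$-dimensional deformed dg preprojective algebra does have such an enhancement [KL, Theorem B, (i)⇒(ii)]. Hence $\mathcal T$ is not triangle equivalent to any such category. ∎

## References

[A1] C. Amiot, *Cluster categories for algebras of global dimension 2 and quivers with potential*, Ann. Inst. Fourier 59 (2009).

[A2] C. Amiot, *On generalized cluster categories*, in: Representations of Algebras and Related Topics, EMS, 2011.

[BV] D. Burghelea, M. Vigué-Poirrier, *Cyclic homology of commutative algebras I*, Lecture Notes in Math. 1318, 1988.

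[D] B. Davison, *Superpotential algebras and manifolds*, Adv. Math. 231 (2012).

[FT] B. Feigin, B. Tsygan, *Additive K-theory*, Lecture Notes in Math. 1289, 1987.

[Go] T. Goodwillie, *Cyclic homology, derivations, and the free loopspace*, Topology 24 (1985).

[Gu] L. Guo, *Cluster tilting objects in generalized higher cluster categories*, J. Pure Appl. Algebra 215 (2011).

[IY] O. Iyama, Y. Yoshino, *Mutation in triangulated categories and rigid Cohen–Macaulay modules*, Invent. Math. 172 (2008).

[JM] G. Jasso, F. Muro, *The derived Auslander–Iyama correspondence II: bimodule Calabi–Yau structures*, arXiv:2509.22625.

[K1] B. Keller, *Deformed Calabi–Yau completions*, with an appendix by M. Van den Bergh, J. Reine Angew. Math. 654 (2011).

[K2] B. Keller, *Erratum to "Deformed Calabi–Yau completions"*, arXiv:1809.01126.

[K3] B. Keller, *On the cyclic homology of exact categories*, J. Pure Appl. Algebra 136 (1999).

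[KL] B. Keller, J. Liu, *On Amiot's conjecture*, arXiv:2311.06538; announced in C. R. Math. 362 (2024), 135–142.

[KR] B. Keller, I. Reiten, *Acyclic Calabi–Yau categories*, Compos. Math. 144 (2008).

[KY] M. Kalck, D. Yang, *Relative singularity categories III: cluster resolutions*, arXiv:2006.09733.

[La] S. Ladkani, *2-CY-tilted algebras that are not Jacobian*, arXiv:1403.6814.

[Lo] J.-L. Loday, *Cyclic Homology*, 2nd ed., Springer, 1998.

[PT] R. Pandharipande, R. P. Thomas, *Almost closed 1-forms*, Glasgow Math. J. 56 (2014).

[R] H.-J. Reiffen, *Das Lemma von Poincaré für holomorphe Differentialformen auf komplexen Räumen*, Math. Z. 101 (1967).

[T] R. Tomonaga, *Auslander correspondence for higher stable dg categories and cluster Morita theory*, arXiv:2608.30740.

[V] M. Van den Bergh, *Calabi–Yau algebras and superpotentials*, Selecta Math. 21 (2015).

[Y] W.-K. Yeung, *Relative Calabi–Yau completions*, arXiv:1612.06352.
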